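\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=420pt,totalheight=630pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cell}[1]{\boldsymbol{#1}}
\newcommand{\St}{\mathcal S}
\newcommand{\Or}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cyl}{cyl}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}
\title{Orientals and cubes, linearly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Buckley and
Garner that iterating the cone and the cylinder on the terminal strict
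$\omega$-category produces the orientals and the cubes. Both cases
follow from one calculation with chains in a mapping cylinder.
\end{abstract}
\maketitle

\section{Introduction}

Higher categories can be built from globes, from simplices or from
cubes, and to pass between these descriptions one must know how to read
a simplex or a cube as a diagram of globular cells. For strict
$\omega$-categories this is the purpose of the \emph{orientals}
$\Or(n)$ of Street~\cite{Street87} and of the \emph{cubes} $\Q(n)$ of
Aitchison and Street~\cite{Aitchison,Street91}. Their cells are sets of
faces, subject to conditions called well-formedness and movement, and
they compose by union. The definition is brief, but it takes work to
see even that a composite of two cells is a cell.

Buckley and Garner~\cite{BG} used lax slices to define a cone and a
cylinder on any $\omega$-category, and proved that $\Or(n)$ and $\Q(n)$
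are the $n$-fold cone and the $n$-fold cylinder of a point. Their proof
works with sets of faces throughout. It classifies the $1$-cells,
carries well-formedness and movement in both directions across a
bijection, and runs a simultaneous induction to show that composable
cells are disjoint; this is done once for simplices and once for cubes.
An appendix verifies the $\omega$-category axioms for the slices.

Another approach to these shapes is Steiner's~\cite{Steiner04}, in
which sets of faces give way to chains and union to addition. It
underlies the construction of the orientals from joins by Ara and
Maltsiniotis~\cite{AM}, and the proof by Ara, Lafont and
M\'etayer~\cite{ALM} that a monad due to Burroni generates them.
(Burroni had also proposed inductive formulas akin to those
of~\cite{BG}; see the introduction to~\cite{ALM}.) To return from
chains to Street's sets, one must rule out multiplicities. This has
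been done by Steiner~\cite{Steiner04,Steiner07}, Forest~\cite{Forest}
and Campbell~\cite[\S2]{Campbell}, whose arguments order the faces in a
loop-free way and decompose cells into composites of smaller ones.

In this paper, we prove the theorem of Buckley and Garner, with their
definitions on both sides, using chains but no orderings or
decompositions. The point is that Street's conditions on a cell $x$ say
exactly that a single chain $w(x)$, its \emph{sweep}, has no repeated
terms. A cell running from one end of a mapping cylinder to the other
is a triple of cells $(x,\bar x,\hat x)$ in the ends, and its sweep
consists of $w(x)$, $w(\bar x)$ and $w(\hat x)$, placed in three
different direct summands. So the absence of repetitions passes from
the ends to the cylinder. This observation replaces the combinatorial
arguments listed above, and it covers both families at once, since the
cone and the cylinder are the mapping cylinders of $X\to 1$ and of the
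identity. Addition of chains also disposes of the $\omega$-category
axioms for the slices that occur, because their composition turns out
to have the form $x+y-z$.

The splitting of a cell into a triple, and hence the isomorphism we
construct, is that of~\cite{BG}, and the $\omega$-category of chains is
that of~\cite{Steiner04}; the advantage of multisets over sets is a
theme of~\cite{Campbell}. What we add is the formula for the sweep, the
common treatment of the two cases, and the linear proof of
well-definedness. We assume no result from these papers. In particular,
we prove that the orientals, the cubes and the iterated cones and
cylinders are all $\omega$-categories. The fact that slices of an
\emph{arbitrary} $\omega$-category are
$\omega$-categories~\cite[Appendix~A]{BG} is neither used nor reproved.

Section~\ref{sec:background} sets up chains and compares them with
sets. Section~\ref{sec:cones} recalls cones and cylinders and carries
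out the inductive step, which Sections~\ref{sec:orientals}
and~\ref{sec:cubes} apply to the orientals and to the cubes.
Appendix~\ref{sec:appendix} checks that the slices we use are
well-defined.

\section{Background}\label{sec:background}

All our $\omega$-categories are strict and globular. We write $s$, $t$
and $i$ for source, target and identity, and $(s_nx,t_nx)$ for the
$n$-boundary of a cell $x$, with $s_nx=t_nx=x$ if $x$ is an $n$-cell.
The notation $x\colon y\rightsquigarrow z$ means that $(y,z)$ is such a
boundary. The composite $y\circ_n x$ is defined when $t_nx=s_ny$. In a
composite or a sum of cells, those of lower dimension stand for their
iterated identities. The dual $X^\op$ reverses the cells of every
dimension, and the $k$-cells of the hom-$\omega$-category $X(a,b)$ are
the $(k+1)$-cells $a\rightsquigarrow b$ of $X$.

A \emph{$Y$-$X$-bimodule} $M$ is a family of $\omega$-categories
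$M(a,b)$, for $a\in X_0$ and $b\in Y_0$, with associative, unital and
commuting actions by $\omega$-functors
\[
M(a,b)\times X(a',a)\to M(a',b),\qquad
Y(b,b')\times M(a,b)\to M(a,b').
\]
When $Y=1$ this is a \emph{right $X$-module}. The \emph{collage} of $M$
is obtained from the disjoint union of $X$ and $Y$ by adjoining
$M(a,b)$ as the hom from $a$ to $b$, the actions supplying the new
$\circ_0$-composites.

Let $A$ be a globular abelian group with homomorphisms
$i\colon A_k\to A_{k+1}$ such that $si=ti=1$. It is well known
(see~\cite[\S2]{Steiner04}) that the formula
\begin{equation}\label{eq:linear}
y\circ_n x=x+y-z,\qquad\text{where } z=t_nx=s_ny,
\end{equation}
makes $A$ an $\omega$-category. Indeed, applying $s_j$, $t_j$ or $i$ to
it gives the axioms for boundaries and identities of composites; the
unit and associativity laws are immediate; and each side of an
interchange law is the sum of the four cells, less the three along
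which they are glued. We call such $\omega$-categories \emph{linear}.
The dual of a linear $\omega$-category is linear.

\begin{Defn}
A \emph{face structure} $B$ consists of sets $B_k$ for $k\geqslant0$,
with $B_0\neq\emptyset$, and finite sets $b^-,b^+\subset B_{k-1}$ for
each $k>0$ and $b\in B_k$, which are singletons when $k=1$. The
elements of $B_0$ are its \emph{vertices}.
\end{Defn}

A \emph{$k$-chain} is an element of the free abelian group $\Z B_k$,
and is \emph{positive} if all its coefficients are $\geqslant0$. We
identify a finite subset of $B_k$ with the sum of its elements, so that
a chain \emph{is a set} when all its coefficients are $0$ or $1$. Let
$d^\pm$ be the additive extensions of $b\mapsto b^\pm$, taken to be
zero on $0$-chains, and put $\partial=d^+-d^-$. If $\varepsilon$
denotes the sum of the coefficients of a $0$-chain, then
$\varepsilon\partial=0$ on $1$-chains.

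There are two ways to form cells from $B$. The first is
Steiner's~\cite{Steiner04}. Define a globular abelian group $A(B)$, in
which each $k$-cell $x$ has a $k$-chain $[x]$, as follows. A $0$-cell
is a $0$-chain $x=[x]$. A $(k+1)$-cell $x\colon m\to p$ consists of
parallel $k$-cells $m,p$ and a $(k+1)$-chain $[x]$ with
\begin{equation}\label{eq:cell}
\partial[x]=[p]-[m].
\end{equation}
Taking the zero chain for identities makes $A(B)$ a linear
$\omega$-category, in which
\begin{equation}\label{eq:additive}
[ix]=0\qquad\text{and}\qquad[y\circ_n x]=[x]+[y]
\end{equation}
for composable cells $x,y$ of the same dimension $k>n$. Thus the chain
of a composite is the sum of the chains of its top-dimensional factors.
Allowing only vertices as $0$-cells, and only positive chains at each
later stage, we obtain a sub-$\omega$-category $\nu B\subset A(B)$.

The second way is Street's~\cite{Street91}, which we state in the form
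used in~\cite{BG}. For a set $\xi$, write
$\xi^\pm=\bigcup_{b\in\xi}b^\pm$.

\begin{Defn}\label{def:street}
The $0$-cells of $\St(B)$ are the vertices, viewed as singletons. Given
parallel $k$-cells with underlying sets $\mu$ and $\pi$, a $(k+1)$-cell
from the first to the second is a finite set $\xi\subset B_{k+1}$
satisfying
\begin{enumerate}[(i)]
\item \emph{well-formedness}: $b^+\cap c^+=b^-\cap c^-=\emptyset$ for
distinct $b,c\in\xi$;
\item \emph{movement}: $\pi=(\mu\cup\xi^+)\setminus\xi^-$ and
$\mu=(\pi\cup\xi^-)\setminus\xi^+$.
\end{enumerate}
Identities are given by the empty set and composites by union, with the
sources and targets that the axioms of an $\omega$-category require.
\end{Defn}

For general $B$ these composites need not be cells. The following
condition ensures that they are.

\begin{Defn}
The \emph{sweep} of a cell $x$ of $\nu B$ of positive dimension is
\[
w(x)=[sx]+d^+[x]=[tx]+d^-[x],
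\]
the two expressions being equal by~\eqref{eq:cell}. We call $B$
\emph{tame} if every sweep is a set.
\end{Defn}

For example, the sweep of a path of edges is the sum of the vertices it
visits.

\begin{Lemma}\label{lem:tame}
Let $B$ be tame.
\begin{enumerate}[\upshape(a)]
\item $\St(B)$ is a well-defined $\omega$-category, equal to $\nu B$.
\item If $k>0$, the only positive $k$-chain $\xi$ with $\partial\xi=0$
is $0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For each cell $x$ of $\nu B$, the chain $[x]=w(ix)$ is a set.

(a) Condition (i) says that $d^+\xi$ and $d^-\xi$ are sets, in which
case they equal $\xi^+$ and $\xi^-$. Condition (ii) says that
$\mu\cup\xi^+=\pi\cup\xi^-$ and that both unions are disjoint. Together
they say that $\mu+d^+\xi$ and $\pi+d^-\xi$ are equal and are sets. The
equality is~\eqref{eq:cell}, and the rest is supplied by tameness. By
induction on dimension, $\St(B)$ and $\nu B$ therefore have the same
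cells. Their operations agree by~\eqref{eq:additive}, since $[x]+[y]$,
being the chain of a cell, is a set and so equals $[x]\cup[y]$.

(b) For any vertex $v$, there is a cell $i^{k-1}v\to i^{k-1}v$ with
chain $2\xi$. So $2\xi$ is a set, and $\xi=0$.
\end{proof}

\section{Cones and cylinders}\label{sec:cones}

We begin with the definitions of~\cite[\S3]{BG}, abbreviating the
iterated whiskerings that appear there by $W_k$.

\begin{Defn}\label{def:coslice}
Let $X$ be an $\omega$-category and $a\in X_0$. The \emph{lax coslice}
$a/X$ has the following cells and operations.
\begin{itemize}
\item A $0$-cell $\cell x=(x,\bar x)$ is an object $x$ with a $1$-cell
$\bar x\colon a\to x$.
\item For $k>0$, a $k$-cell $\cell x$ with $j$-boundaries
$(\cell m_j,\cell p_j)$ for $j<k$ is given by a $k$-cell
$x\colon m_{k-1}\to p_{k-1}$ and a $(k+1)$-cell
\begin{equation}\label{eq:coslice}
\bar x\colon\bar m_{k-1}\to W_k(x)\quad(k\text{ even}),\qquad
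\bar x\colon W_k(x)\to\bar p_{k-1}\quad(k\text{ odd}),
\end{equation}
where $W_0(u)=u$ and
\[
W_{j+1}(u)=
\begin{cases}
W_j(u)\circ_j\bar m_j&\text{for $j$ even;}\\
\bar p_j\circ_j W_j(u)&\text{for $j$ odd.}
\end{cases}
\]
\item Identities are $i\cell x=(ix,i\bar x)$, and composites are
$\cell y\circ_n\cell x=(y\circ_n x,\bar y*\bar x)$, where
\begin{equation}\label{eq:composite}
\bar y*\bar x=
\begin{cases}
\bar y\circ_{n+1}\bigl(W_n(s_{n+1}y)\circ_n\bar x\bigr)
&\text{for $n$ even;}\\
\bigl(\bar y\circ_n W_n(t_{n+1}x)\bigr)\circ_{n+1}\bar x
&\text{for $n$ odd.}
\end{cases}
\end{equation}
\end{itemize}
The coslices form a right $X$-module under
$(x,\bar x)\cdot h=(x,\bar x\circ_0h)$. Dually, the \emph{lax slice}
$X/b=(b/X^\op)^\op$ has cells $(x,\hat x)$, and the slices carry the
left action $g\cdot(x,\hat x)=(x,g\circ_0\hat x)$.
\end{Defn}

We need this definition only for $X=\nu B$. It is justified in that
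case in Appendix~\ref{sec:appendix}, which uses nothing from the rest
of this section.

\begin{Defn}
The \emph{mapping cylinder} $\cyl(F)$ of an $\omega$-functor
$F\colon X\to Y$ is the collage of the bimodule
$M(a,b)=a/X\times_Y Y/b$. Thus a cell of $M(a,b)$ is a triple
$\cell x=(x,\bar x,\hat x)$ with $(x,\bar x)$ in $a/X$ and
$(Fx,\hat x)$ in $Y/b$; the two actions affect only $\bar x$ and only
$\hat x$, respectively. The \emph{cone} $\cone(X)$ and the
\emph{cylinder} $\cyl(X)$ are the mapping cylinders of $X\to1$ and of
$1_X$.
\end{Defn}

In these two cases the bimodule is $a/X$ and $a/X\times_XX/b$, so that
$\cone(X)$ and $\cyl(X)$ are the $\omega$-categories called $s(X)$ and
$c(X)$ in~\cite{BG}.

The counterpart for face structures is the usual mapping cylinder of a
chain map. A \emph{map} $f\colon B\to C$ of face structures is a family
of homomorphisms $\Z B_k\to\Z C_k$ which commute with $\partial$, send
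elements of $B_k$ to sets, and send vertices to vertices. Applying it
to chains gives an $\omega$-functor $\nu f\colon\nu B\to\nu C$.

\begin{Defn}
The \emph{mapping cylinder} of $f\colon B\to C$ is the face structure
$D$ with $D_0=B_0\sqcup C_0$ and
$D_{k+1}=B_{k+1}\sqcup B_k\sqcup C_{k+1}$. We write its $(k+1)$-chains
as triples $(\eta,\xi,\zeta)$ and its $0$-chains as $(\eta,0,\zeta)$.
The faces of a $(k+1)$-chain are given by
\begin{equation}\label{eq:faces}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
&d^-(\eta,\xi,\zeta)&d^+(\eta,\xi,\zeta)\\\hline
k\text{ even}&(d^-\eta+\xi,\ d^-\xi,\ d^-\zeta)
&(d^+\eta,\ d^+\xi,\ d^+\zeta+f\xi)\\
k\text{ odd}&(d^-\eta,\ d^-\xi,\ d^-\zeta+f\xi)
&(d^+\eta+\xi,\ d^+\xi,\ d^+\zeta)
\end{array}
\end{equation}
so that
\begin{equation}\label{eq:boundary}
\partial(\eta,\xi,\zeta)=
\bigl(\partial\eta-(-1)^k\xi,\ \partial\xi,\
\partial\zeta+(-1)^kf\xi\bigr).
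\end{equation}
\end{Defn}

\begin{Prop}\label{prop:step}
Let $f\colon B\to C$ be a map of tame face structures, with mapping
cylinder $D$. Then $\cyl(\nu f)\cong\nu D$, and $D$ is tame.
\end{Prop}

\begin{proof}
We regard $X=\nu B$ and $Y=\nu C$ as disjoint sub-$\omega$-categories
of $\nu D$, and say that a cell $u$ of $\nu D$ \emph{crosses} if
$s_0u\in B_0$ and $t_0u\in C_0$.

\smallskip
\emph{Cells which do not cross.} We show by induction on dimension that
such a cell $u$ lies in $X$ or in $Y$. This is clear for vertices;
otherwise let $[u]=(\eta,\xi,\zeta)$. If $u$ is a $1$-cell, then
by~\eqref{eq:boundary} the first component of $tu-su$ has coefficient
sum $-\varepsilon\xi\leqslant0$, so $u$ does not go from $C_0$ to
$B_0$. Its endpoints thus lie both in $X$ or both in $Y$; so this sum
is zero, and $\xi=0$. If $u$ has higher dimension, then $su$ and $tu$
lie both in $X$ or both in $Y$ by induction; so $\partial\xi=0$, and
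again $\xi=0$, by Lemma~\ref{lem:tame}(b). Now if $su,tu\in X$,
then~\eqref{eq:boundary} gives $\partial\zeta=0$, whence $\zeta=0$ and
$u\in X$. In the same way, $su,tu\in Y$ gives $\eta=0$ and $u\in Y$.

\smallskip
\emph{Cells which cross.} Fix $a\in B_0$ and $b\in C_0$. We construct,
dimension by dimension, an isomorphism of globular sets
$\varphi\colon M(a,b)\to(\nu D)(a,b)$ with
\begin{equation}\label{eq:phi}
[\varphi\cell x]=([\bar x],[x],[\hat x]).
\end{equation}
A $0$-cell of $M(a,b)$ is a vertex $\xi$ of $B$ together with positive
$1$-chains $\eta,\zeta$ such that $\partial\eta=\xi-a$ and
$\partial\zeta=b-f\xi$. By~\eqref{eq:boundary}, a $1$-cell $a\to b$ of
$\nu D$ is a positive triple $(\eta,\xi,\zeta)$ satisfying the same
equations. These are the same thing, since the first equation forces
$\varepsilon\xi=1$, making $\xi$ a vertex.

Now let $k>0$, and let $\cell m,\cell p$ be parallel $(k-1)$-cells of
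$M(a,b)$. Given $x\colon m\to p$, the only $k$-dimensional factors of
$W_k(x)$ are $x$ and $\bar p$ if $k$ is even, and $x$ and $\bar m$ if
$k$ is odd. So the sources and targets which~\eqref{eq:coslice} and its
dual prescribe for $\bar x$ and $\hat x$ have the following chains:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc}
&[s\bar x]&[t\bar x]&[s\hat x]&[t\hat x]\\\hline
k\text{ even}&[\bar m]&[\bar p]+[x]&[\hat m]+f[x]&[\hat p]\\
k\text{ odd}&[\bar m]+[x]&[\bar p]&[\hat m]&[\hat p]+f[x]
\end{array}
\end{equation}
Each prescribed source is parallel to its target
(Lemma~\ref{lem:globular}). Hence, by~\eqref{eq:cell}, to give a cell
$\cell m\to\cell p$ is to give positive chains $\eta=[\bar x]$,
$\xi=[x]$ and $\zeta=[\hat x]$ with
\[
\partial\eta=[\bar p]-[\bar m]+(-1)^k\xi,\quad
\partial\xi=[p]-[m],\quad
\partial\zeta=[\hat p]-[\hat m]-(-1)^kf\xi.
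\]
By~\eqref{eq:boundary}, these equations say that
$\partial(\eta,\xi,\zeta)=[\varphi\cell p]-[\varphi\cell m]$. Their
positive solutions are therefore exactly the cells
$\varphi\cell m\to\varphi\cell p$, which completes the construction.

\smallskip
\emph{Composition.} Together with the inclusions of $X$ and $Y$, we now
have an isomorphism of globular sets
$\varphi\colon\cyl(\nu f)\to\nu D$. A cell of $\nu D$ is determined by
its source, target and chain. So by~\eqref{eq:additive} and induction
on dimension, $\varphi$ is an $\omega$-functor provided that
$[\varphi(-)]$ sends identities to $0$ and composites to sums. This is
clear for identities, and for composites in $X$ or $Y$. For a composite
of $k$-cells in $M(a,b)$, the factor $W_n(\cdots)$
in~\eqref{eq:composite} has dimension $n+1<k+1$, so
$[\bar y*\bar x]=[\bar x]+[\bar y]$; the third component
of~\eqref{eq:phi} is dual, and the second is~\eqref{eq:additive}. For
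the actions, we have $[\bar x\circ_0h]=[\bar x]+[h]$ and
$[g\circ_0\hat x]=[\hat x]+[g]$.

\smallskip
\emph{Tameness.} Cells of $X$ and $Y$ have the same sweeps in $\nu D$
as before. For a $k$-cell $\cell x\colon\cell m\to\cell p$ of $M(a,b)$,
we compute the sweep of $\varphi\cell x$ from its source if $k$ is
even, and from its target if $k$ is odd. By~\eqref{eq:faces}, it is
\begin{align*}
&\bigl([\bar m]+d^+[\bar x],\ [m]+d^+[x],\
[\hat m]+f[x]+d^+[\hat x]\bigr)&&\text{for $k$ even;}\\
&\bigl([\bar p]+d^-[\bar x],\ [p]+d^-[x],\
[\hat p]+f[x]+d^-[\hat x]\bigr)&&\text{for $k$ odd.}
\end{align*}
Comparing with~\eqref{eq:table}, we find in both cases that
\begin{equation}\label{eq:sweep}
w(\varphi\cell x)=\bigl(w(\bar x),\,w(x),\,w(\hat x)\bigr).
\end{equation}
For $k=0$, the sweep is likewise
$(a+d^+[\bar x],0,fx+d^+[\hat x])=(w(\bar x),0,w(\hat x))$. Since $B$
and $C$ are tame, each component is a set, and hence so is
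$w(\varphi\cell x)$.
\end{proof}

\section{Orientals}\label{sec:orientals}

Let $\Delta^n$ be the face structure whose $k$-dimensional elements are
the strictly increasing lists $b=(b_0\cdots b_k)$ in $\{0,\dots,n\}$.
The sets $b^+$ and $b^-$ consist of the lists obtained by deleting one
entry $b_j$, with $j$ even and with $j$ odd respectively.

\begin{Defn}
The \emph{$n$th oriental} is $\Or(n)=\St(\Delta^n)$.
\end{Defn}

\begin{Thm}[Buckley--Garner]\label{thm:orientals}
For each $n\geqslant0$, the oriental $\Or(n)$ is a well-defined
$\omega$-category, and $\cone^n(1)\cong\Or(n)$.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:tame}(a), it is enough to show that $\Delta^n$ is
tame and that $\cone^n(1)\cong\nu\Delta^n$. For $n=0$ we have
$\nu\Delta^0=1$, and each sweep is either the vertex or $0$.

For the inductive step, let $f\colon\Delta^n\to\Delta^0$ be
$\varepsilon$ on $0$-chains and zero on all others. Its mapping
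cylinder is $\Delta^{n+1}$: we identify $b$ in the first summand with
$b$, the element $(b_0\cdots b_k)$ of the second with
$(b_0\cdots b_k\ n{+}1)$, and the vertex of $\Delta^0$ with $(n+1)$.
Indeed, the entry $n+1$ of $(b_0\cdots b_k\ n{+}1)$ has position $k+1$,
so deleting it gives the term $\xi$ of~\eqref{eq:faces}. Deleting the
other entries gives the terms $d^\pm\xi$ if $k>0$, and the term $f\xi$
if $k=0$. By Proposition~\ref{prop:step}, $\Delta^{n+1}$ is tame and
$\nu\Delta^{n+1}\cong\cone(\nu\Delta^n)\cong\cone^{n+1}(1)$.
\end{proof}

\begin{Rk}
The disjointness of composable cells, which is carried through the
induction in~\cite{BG}, comes out here as a consequence: the sets $[x]$
and $[y]$ are disjoint because their sum $[y\circ_nx]$ is a set. The
same applies to the cubes.
\end{Rk}

\section{Cubes}\label{sec:cubes}

Let $I^n$ be the face structure whose $k$-dimensional elements are the
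words of length $n$ in $\ominus,\odot,\oplus$ with exactly $k$ letters
$\odot$. A face of $b$ is obtained by changing its $j$th letter
$\odot$, for some $1\leqslant j\leqslant k$. For $b^-$ the new letter
is $\ominus$ if $j$ is odd and $\oplus$ if $j$ is even; for $b^+$ it is
the other way round.

\begin{Defn}
The \emph{$n$th cube} is $\Q(n)=\St(I^n)$.
\end{Defn}

\begin{Thm}[Buckley--Garner]\label{thm:cubes}
For each $n\geqslant0$, the cube $\Q(n)$ is a well-defined
$\omega$-category, and $\cyl^n(1)\cong\Q(n)$.
\end{Thm}

\begin{proof}
The mapping cylinder of the identity of $I^n$ is $I^{n+1}$, the three
summands being the words which end in $\ominus$, $\odot$ and $\oplus$.
Indeed, if $b$ has dimension $k$, then the last letter of $b\odot$ is
its $(k+1)$st letter $\odot$, and changing it gives the terms $\xi$ and
$f\xi$ of~\eqref{eq:faces}; all other terms come from changing one of
the first $n$ letters of a word. Starting from $I^0\cong\Delta^0$,
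Proposition~\ref{prop:step} shows inductively that $I^n$ is tame and
that $\cyl^n(1)\cong\nu I^n$. Lemma~\ref{lem:tame}(a) completes the
proof.
\end{proof}

\appendix
\section{Proofs of well-definedness}\label{sec:appendix}

We check first that the cells of Definition~\ref{def:coslice} make
sense. This step holds in any $\omega$-category, and follows the
opening of~\cite[Appendix~A]{BG}. We put $\bar m_{-1}=a$, so
that~\eqref{eq:coslice} also covers $k=0$.

\begin{Lemma}\label{lem:globular}
In~\eqref{eq:coslice}, the composite $W_k(x)$ exists, and the source
and target prescribed for $\bar x$ are parallel. For any $k$-cell
$\cell x$ of $a/X$ and $j\leqslant k$, the $j$-boundary of $\bar x$ is
\begin{equation}\label{eq:barboundary}
\bigl(\bar m_{j-1},\,W_j(t_jx)\bigr)\quad(j\text{ even}),\qquad
\bigl(W_j(s_jx),\,\bar p_{j-1}\bigr)\quad(j\text{ odd}).
\end{equation}
\end{Lemma}

\begin{proof}
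Suppose inductively that $W_k(u)$ exists for all
$u\colon m_{k-1}\rightsquigarrow p_{k-1}$ of dimension $\geqslant k$
(for all $u$, if $k=0$). Being a whiskering by cells of dimension
$\leqslant k$, the operation $W_k$ commutes with $s_k$, $t_k$ and $i$.
Let $\cell m_k,\cell p_k$ be parallel $k$-cells, and let
$u\colon m_k\rightsquigarrow p_k$, so that
$W_k(u)\colon W_k(m_k)\rightsquigarrow W_k(p_k)$. If $k$ is even, then
$\bar m_k\colon\bar m_{k-1}\to W_k(m_k)$; so
$W_{k+1}(u)=W_k(u)\circ_k\bar m_k$ exists and has the same $k$-boundary
as $\bar p_k$. If $k$ is odd, then
$\bar p_k\colon W_k(p_k)\to\bar p_{k-1}$; so
$W_{k+1}(u)=\bar p_k\circ_kW_k(u)$ exists and has the same $k$-boundary
as $\bar m_k$. This proves the first claim.

For $j=k$, the formula~\eqref{eq:barboundary} is~\eqref{eq:coslice}.
For $j<k$ it follows by induction on $k$, since $\bar x$ has the same
$j$-boundary as its source $\bar m_{k-1}$ if $k$ is even, and as its
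target $\bar p_{k-1}$ if $k$ is odd.
\end{proof}

The remaining checks are where linearity helps.

\begin{Prop}
Let $X$ be a sub-$\omega$-category of a linear $\omega$-category $A$.
Then Definition~\ref{def:coslice} makes each $a/X$ an
$\omega$-category, and makes these into a right $X$-module. The dual
statements hold for the slices $X/b$.
\end{Prop}

\begin{proof}
The defining formulas use only operations under which $X$ is closed, so
we may assume that $X=A$; and as $A^\op$ is linear, we need only treat
coslices. Let $E$ be the disjoint union of the globular sets $a/A$ over
all $a\in A_0$. A cell of $E$, with its boundaries, is a list of cells
of $A$ subject to equations which are linear by~\eqref{eq:linear}. So
$E$ is a globular abelian group.

If the $k$-cell $x$ is an identity, then so is $W_{k-1}(x)$,
and~\eqref{eq:coslice} reduces to
\begin{equation}\label{eq:degenerate}
\bar x\colon\bar m_{k-1}\to\bar p_{k-1}.
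\end{equation}
In particular, $(ix,i\bar x)$ is a cell $\cell x\to\cell x$ for every
$\cell x$, and so~\eqref{eq:linear} makes $E$ a linear
$\omega$-category, with each $a/A$ a sub-$\omega$-category.

We claim that its composition is that of
Definition~\ref{def:coslice}. Given
$t_n\cell x=s_n\cell y=\cell z$, we must show that $\bar y*\bar x$
exists and equals $\bar x+\bar y-\bar z$. For $n$ even, put
$v=W_n(s_{n+1}y)$. By~\eqref{eq:barboundary},
\[
t_n\bar x=W_n(z)=s_nv,\qquad t_{n+1}\bar x=\bar z,\qquad
s_{n+1}\bar y=v\circ_n\bar z.
\]
So $\bar y\circ_{n+1}(v\circ_n\bar x)$ exists, and equals
$\bar y+(v\circ_n\bar x)-(v\circ_n\bar z)=\bar x+\bar y-\bar z$. For
$n$ odd, put $v=W_n(t_{n+1}x)$. Then
\[
s_n\bar y=W_n(z)=t_nv,\qquad s_{n+1}\bar y=\bar z,\qquad
t_{n+1}\bar x=\bar z\circ_nv,
\]
so $(\bar y\circ_nv)\circ_{n+1}\bar x$ exists, and equals
$\bar x+(\bar y\circ_nv)-(\bar z\circ_nv)=\bar x+\bar y-\bar z$.

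Finally we treat the action. By~\eqref{eq:degenerate} and induction,
each $(k+1)$-cell $h$ of $A$ gives a $k$-cell $e(h)=(i^kt_0h,h)$ of
$E$, which for $k>0$ goes from $e(sh)$ to $e(th)$. The map $e$ is
additive and preserves identities. For $k$-cells $\cell x$ of $a/A$ and
$h$ of $A(a',a)$, we have
\[
\cell x+e(h-a)=(x,\ \bar x+h-a)=(x,\ \bar x\circ_0h).
\]
The left-hand side shows that $\cell x\cdot h$ is a cell, and that the
action preserves sources, targets and identities. Being affine, the
action also preserves the composites~\eqref{eq:linear}, and so is an
$\omega$-functor $a/A\times A(a',a)\to a'/A$. It is associative and
unital because $\circ_0$ is.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Aitchison}
I.~R. Aitchison, \emph{The geometry of oriented cubes}, Macquarie
University Research Report 86-0082 (1986); arXiv:1008.1714.

\bibitem{ALM}
D.~Ara, Y.~Lafont and F.~M\'etayer, \emph{Orientals as free algebras},
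Higher Structures \textbf{7} (2023), no.~1, 293--327.

\bibitem{AM}
D.~Ara and G.~Maltsiniotis, \emph{Joint et tranches pour les
$\infty$-cat\'egories strictes}, M\'em. Soc. Math. Fr. (N.S.)
\textbf{165} (2020).

\bibitem{BG}
M.~Buckley and R.~Garner, \emph{Orientals and cubes, inductively},
arXiv:1509.00618 (2015).

\bibitem{Campbell}
A.~Campbell, \emph{Parity complexes redux}, arXiv:2605.09427 (2026).

\bibitem{Forest}
S.~Forest, \emph{Unifying notions of pasting diagrams},
arXiv:1903.00282 (2019).

\bibitem{Steiner04}
R.~Steiner, \emph{Omega-categories and chain complexes}, Homology
Homotopy Appl. \textbf{6} (2004), 175--200.

\bibitem{Steiner07}
R.~Steiner, \emph{Orientals}, in Categories in algebra, geometry and
mathematical physics, Contemp. Math. \textbf{431} (2007), 427--439.

\bibitem{Street87}
R.~Street, \emph{The algebra of oriented simplexes}, J. Pure Appl.
Algebra \textbf{49} (1987), 283--335.

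\bibitem{Street91}
R.~Street, \emph{Parity complexes}, Cahiers Topologie G\'eom.
Diff\'erentielle Cat\'eg. \textbf{32} (1991), 315--343.

\end{thebibliography}
\end{document}
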